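\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Statistics of wave functions for arbitrary breaking of time reversal:\\
from orthogonal to unitary ensemble and from distributed to localized field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kogan and Kaveh [Phys. Rev. B {\bf 51}, 16400 (1995)] described a chaotic wave
function in a magnetic field as a Gaussian field of fixed phase rigidity. Exact
solutions show that the rigidity fluctuates, but they model the field by a weak
Gaussian random matrix. Here we solve the crossover for a matrix from the
orthogonal ensemble plus an arbitrary bounded Hermitian matrix. We obtain the
large-size distributions of rigidity and intensity in closed form and prove
convergence to them. They depend only on the singular values of the antisymmetric
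part of the averaged Green function. There are infinitely many independent
crossover parameters, and the intensity distribution determines all of them. The
known one-parameter law holds if and only if the symmetry-breaking term vanishes
in operator norm. For one ideal nonreciprocal scatterer the rigidity is uniformly
distributed.
\end{abstract}
\maketitle

\section{Introduction}

The intensity $I\propto|\psi(r)|^2$ of a single state of a chaotic quantum dot,
in units of its mean, has the distributions
\begin{equation}
P_O(I)=(2\pi I)^{-1/2}e^{-I/2},\qquad P_U(I)=e^{-I}
\end{equation}
in zero and in strong magnetic field. For intermediate fields Kogan and Kaveh
\cite{KK} postulated Wick's theorem with both pairings $\langle\psi\bar\psi\rangle$
and $\langle\psi\psi\rangle$. Their result can be written as
\begin{equation}\label{KK}
P(I|\rho)=\frac{e^{-I/(1-\rho)}}{\sqrt{1-\rho}}\;
{\rm I}_0\!\left(\frac{I\sqrt\rho}{1-\rho}\right),\qquad \rho=|\psi^T\psi|^2 ,
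\end{equation}
where ${\rm I}_0$ is a Bessel function and $\rho$ is the phase rigidity of the
normalized state (see also Refs.~\cite{French,ZL}).

The exact solutions of Sommers and Iida \cite{SI} and of Fal'ko and Efetov
\cite{FE} differ from Eq.~(\ref{KK}). Van Langen, Brouwer and Beenakker \cite{LBB}
explained why: Eq.~(\ref{KK}) must be averaged over $\rho$. For $X=1/(1-\rho)$
their distribution reads
\begin{equation}\label{FE}
{\rm Prob}(X>x)=e^{-\alpha^2(x-1)}
\Big[x-(x-1)\int_0^1e^{\alpha^2(\mu^2-1)}d\mu\Big],
\end{equation}
with $\alpha$ proportional to the field. This one-parameter law remains the
standard description of the crossover \cite{Adam,Sarkar}.

Equation (\ref{FE}) refers to the Pandey--Mehta model \cite{PM}, in which time
reversal is broken by very many weak random matrix elements. A flux line or a small
magnetized ferrite is instead strong and acts on few degrees of freedom. Some
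results beyond the Gaussian model are known. Bogomolny \cite{Bog} treated a
rank-one perturbation within a fixed symmetry class. Eisley and Zhang \cite{EZ}
proved universality of Pandey--Mehta level statistics for Wigner matrices.
Cipolloni {\it et al.} \cite{CEHK} bounded the overlap of eigenvectors of two
deformed Wigner matrices. Applied to a Hamiltonian and its complex conjugate, their
bound indicates where the crossover occurs, but it gives no distribution.

Our aim is to find the distribution for an arbitrary deterministic Hamiltonian
added to a matrix from the Gaussian orthogonal ensemble (GOE). We assume nothing
about the rank or the structure of the part that breaks time reversal. The answer
is Eq.~(\ref{main}), and statements (A)--(C) after it say in what sense it is
proved. In Sec.~III we classify its limits, one of which is Eq.~(\ref{FE}).

Let us recall how eigenvectors are counted. Their mean density is the probability
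density of $(H-E)\psi$ at zero times the conditional mean of a Jacobian. This is the
Kac--Rice formula \cite{AW}, applied to eigenvectors in Refs.~\cite{Fy,FSS}; for the
Pandey--Mehta model the same density was found in Ref.~\cite{SI}. The Jacobian is a
squared determinant, which we average with anticommuting variables as in
Ref.~\cite{BH}. Since it is nonnegative, we need only an asymptotic lower bound on
the density. That bound turns out to have total mass one, and so it is the limit.

\section{Crossover between orthogonal and unitary ensemble}

\subsection{Model and crossover parameters}

Consider the $N\times N$ Hamiltonian
\begin{equation}
H=S+V,\qquad V=B+iA,\qquad
\langle S_{ij}S_{kl}\rangle=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/N .
\end{equation}
Here $S$ is a GOE matrix, $B$ is real symmetric and $A$ is real antisymmetric. We
write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or
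Hilbert--Schmidt norm, and a bar for complex conjugation. The matrix $V$ is
deterministic and may depend on $N$ in any way, subject to
\begin{equation}\label{ass}
\|B\|\le C_0,\qquad 1/C_0\le|A|\le C_0 .
\end{equation}
The second condition defines the crossover regime.

We use the following known facts \cite{Pastur,Biane}. For real $E$ the equation
\begin{equation}\label{past}
\omega=E+N^{-1}\tr(B-\omega)^{-1},\qquad\omega=u+i\eta,
\end{equation}
has at most one solution with $\eta>0$. The function $\nu(E)=\eta/\pi$, set to zero
when there is none, is a probability density supported in $|E|\le\|B\|+2$. Until
Sec.~II\,F we take any sequence of energies with $\eta\ge\eta_0>0$ and fix $x>1$.
Constants $c,C$ may depend on $C_0$, $\eta_0$ and $x$.

Put $q_0=(B-u)^2+\eta^2$, $\lambda=u-E$, $\beta_k=N^{-1}\tr(B-u)^kq_0^{-2}$ and
$\theta=\beta_1+i\eta\beta_0$. Equation (\ref{past}) gives
\begin{gather}
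N^{-1}\tr q_0^{-1}=1,\qquad N^{-1}\tr(B-u)q_0^{-1}=\lambda,\qquad
\beta_2+\eta^2\beta_0=1,\qquad\beta_0\ge1,\nonumber\\
N^{-1}\tr(B-\omega)^{-1}q_0^{-1}=\theta,\qquad
1-N^{-1}\tr(B-\omega)^{-2}=-2i\eta\theta .\label{ids}
\end{gather}

Let $G=(V-\omega)^{-1}$, the averaged Green function in the self-consistent
approximation. The matrix $U=1+2i\eta G=(V-\bar\omega)(V-\omega)^{-1}$ is unitary.
Denote its symmetric part by $U_s$. Its antisymmetric part is
\begin{equation}\label{Ua}
U_a=i\eta(G-G^T)=2\eta\,GAG^T .
\end{equation}
By Wigner's normal form \cite{Wigner}, any unitary matrix can be written as
\begin{equation}\label{nf}
U=\Omega^T\Big[\bigoplus_j\big(\sqrt{1-T_j}+\sqrt{T_j}\,J\big)\oplus1\Big]\Omega,
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
with $\Omega$ unitary and $0<T_j\le1$. Thus the $\sqrt{T_j}$ are the nonzero
singular values of $\pi\nu(G-G^T)$, each degenerate pair counted once. They are the
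crossover parameters. By Eq.~(\ref{Ua}), $\sum T_j$ is comparable to $|A|^2$ and
$\max T_j$ to $\|A\|^2$. We put
\begin{equation}
R_j=1-T_j,\qquad d_j(x)=R_j+T_jx,\qquad D(x)=\prod_jd_j(x).
\end{equation}

\subsection{Density of eigenvectors}

To a real $N\times2$ matrix $Z$ associate the complex vector
$\psi=Z(\sqrt{p_+},i\sqrt{p_-})^T$, where $p_\pm=(1\pm\sqrt\rho)/2$ and $\rho=1-1/x$.
The map $\psi\mapsto V\psi$ then becomes $Z\mapsto{\cal V}Z=BZ+AZ\Lambda$, where the
$2\times2$ matrix $\Lambda$ represents multiplication by $i$.

Up to a phase, a unit vector of rigidity $\rho$ corresponds to a frame $Z=O$ with
$O^TO=1$ \cite{French}. Projective space has volume $\pi^{N-1}/(N-1)!$. Under its
uniform distribution $O$ is uniform, and $\rho$ has density
$\frac12(N-1)(1-\rho)^{(N-3)/2}$.

The vector $(H-E)\psi$ lies in the space $\mathbb R\psi\oplus\psi^\perp$ of real
dimension $2N-1$, and for $\rho<1$ it is a nondegenerate Gaussian vector there. It
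vanishes when $SO=Y$, where $Y=(E-{\cal V})O$. Let $\Pi=1-OO^T$. Using the
independent entries of $\Pi SO$ and $O^TSO$, its density at zero is
\[
\tfrac12(N/2\pi)^{N-1/2}(p_+p_-)^{-(N-1)/2}
\exp\big(-\tfrac N2|Y|^2+\tfrac N4|O^TY|^2\big).
\]

The Jacobian with respect to $(E,\psi)$ is the squared determinant of $H-E$ on
$\psi^\perp$. This space is spanned by the range of $\Pi$ and the unit vector
$\sqrt x(\bar\psi-\sqrt\rho\,\psi)$. With $\Delta=V-\bar V=2iA$ we have
$(H-E)\bar\psi=\Delta\bar\psi$. Hence the determinant is $x\det Q$, where
\[
Q=\begin{pmatrix}v_0&v^\dagger\Pi\\ \Pi v&\Pi(S+V-E)\Pi\end{pmatrix},\qquad
v=\Delta\bar\psi,\qquad v_0=\psi^T\Delta\bar\psi ,
\]
and the lower block acts on the range of $\Pi$. The matrix $\Pi S\Pi$ is independent
of $SO$.

Let $f$ be a continuous function of the intensities at finitely many sites, with
$0\le f\le1$. Define
$P_N^f(E,x)=\langle N^{-1}\sum_k\delta(E-E_k)\delta(x-X_k)f(\psi_k)\rangle$. The
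Kac--Rice formula for smooth nondegenerate Gaussian fields \cite{AW} gives exactly
\begin{equation}\label{KR}
P_N^f=C_N\,x\int dO\,f\,e^{-\frac N2|Y|^2+\frac N4|O^TY|^2}\langle(\det Q)^2\rangle,
\qquad C_N=\frac{N^{N-3/2}}{4\sqrt{2\pi}\,(N-2)!}\sim\frac{e^N}{8\pi},
\end{equation}
where $dO$ is normalized to one.

\subsection{Average of the determinant}

Write $(\det Q)^2$ as the Grassmann integral of
$\exp(\bar\chi_1Q\chi_1+\bar\chi_2Q\chi_2)$. Averaging over $\Pi S\Pi$ produces
\[
\exp\Big[-\frac1{2N}\sum_{i,k=1}^2(\bar\chi_i\cdot\chi_k)(\bar\chi_k\cdot\chi_i)
+\frac1N(\bar\chi_1\cdot\bar\chi_2)(\chi_2\cdot\chi_1)\Big],
\]
with scalar products in the range of $\Pi$. This is the mean of
$\exp(-i\sum h_{ik}\bar\chi_i\cdot\chi_k+w\bar\chi_1\cdot\bar\chi_2+\bar w\chi_2\cdot\chi_1)$
over a Hermitian $2\times2$ matrix $h$ and a complex number $w$, with weight
$\exp(-N\tr h^2/2-N|w|^2)$. An $SU(2)$ rotation diagonalizes $h$ and leaves the
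other terms unchanged. Call the eigenvalues of $h$ $\sigma_{11}$ and $\sigma_{22}$,
put $w=-i\sigma_{12}$, and use $(-\chi_2,\bar\chi_2)$ as the second pair of
variables. We get
\begin{equation}
\langle(\det Q)^2\rangle=\Big\langle\tfrac N2(\sigma_{11}-\sigma_{22})^2
\det\big[\diag(Q,\bar Q)_{S=0}-i\sigma\otimes\Pi\big]\Big\rangle_\sigma ,
\end{equation}
where $\sigma$ is a Hermitian $2\times2$ matrix with weight $\exp(-N\tr\sigma^2/2)$.

Shift the contour, $\sigma\to\sigma-i\lambda$, and write
$\sigma=t_1(1-aa^\dagger)+t_2aa^\dagger$. The unit vector $a\in\mathbb C^2$ is
uniform, so $\mu=|a_1|^2-|a_2|^2$ is uniform on $[-1,1]$. Put
${\bf V}=\diag(V,\bar V)$, ${\bf v}=\diag(v,\bar v)$, ${\bf O}=\diag(O,O)$ and
$K={\bf V}-u-i\sigma$. Imposing the projection $\Pi$ by a border, we obtain
\begin{gather}
\langle(\det Q)^2\rangle=\frac N{4\pi}\int_{t_1>t_2}dt_1dt_2\,(t_1-t_2)^4
e^{-\frac N2\sum_i(t_i-i\lambda)^2}\langle\mu^2\det\hat Q\rangle_a,\label{dual}\\
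\hat Q=\begin{pmatrix}Nv_0&\sqrt N{\bf v}^\dagger&0\\
\sqrt N{\bf v}&K&{\bf O}\\0&{\bf O}^T&0\end{pmatrix}.\nonumber
\end{gather}
We evaluate this integral uniformly over frames with $N|v_0|+N|v|^2\le L$, for any
fixed $L$.

Let $g(t)=e^{-N(t-i\lambda)^2/2}\det(B-u-it)$, so that $g(-t)=\overline{g(t)}$. By
Eqs.~(\ref{past}) and (\ref{ids}), $\ln g$ is stationary at $t=\eta$. Its second
derivative there is $2iN\eta\theta$, with real part $-2N\eta^2\beta_0$. As a function
of $t^2$, $N^{-1}\ln|g|$ is concave, uniformly so on bounded sets, and has its
maximum at $\eta^2$. Therefore
\[
|g(t)|\le|g(\eta)|\,e^{-cN(|t|-\eta)^2}\qquad\text{for all real }t .
\]

Let $K_0=B-u-i\sigma$. In a real eigenbasis of $B$ and an eigenbasis of $\sigma$,
the matrix $K-K_0$ has zero diagonal. The middle rows of $\hat Q$ then have squared
lengths $(b_k-u)^2+t_i^2+\epsilon_{ik}$, where $b_k$ are the eigenvalues of $B$ and
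$\sum\epsilon_{ik}\le C$. The six other rows have bounded length. Apply Hadamard's
inequality and the bound $s+\epsilon\le(s+N^{-1/2})e^{\epsilon\sqrt N}$ for
$s,\epsilon\ge0$. The modulus of the integrand of Eq.~(\ref{dual}) is then at most
\[
(t_1-t_2)^4e^{C\sqrt N}|g(t_1')g(t_2')|,\qquad t'=(t^2+N^{-1/2})^{1/2}.
\]
So the region where some $||t_i|-\eta|$ exceeds $N^{-1/5}$ contributes
$O(e^{-cN^{3/5}})|g(\eta)|^2$.

Now let each $t_i$ lie in a complex disc of radius $\eta/2$ about $\pm\eta$. The
ratio ${\cal R}=\det\hat Q/\det K_0$ equals $\det(1+{\cal X})$, where
$1+{\cal X}=\diag(1,K_0,1)^{-1}\hat Q$. The norm $|{\cal X}|$ is bounded. So is
$\tr{\cal X}$, because
\begin{equation}\label{tr0}
\tr\phi(B)A=0\qquad\text{for every function }\phi .
\end{equation}
Since $|\det(1+{\cal X})|\le\exp({\rm Re}\tr{\cal X}+|{\cal X}|^2/2)$, the analytic
function ${\cal R}$ is uniformly bounded, and hence uniformly Lipschitz on smaller
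discs. Laplace's method therefore applies. The points $t_1=t_2=\pm\eta$ are
suppressed by a factor $N^{-2}$, and the point $t_1=\eta=-t_2$ gives
\begin{equation}\label{lap}
\langle(\det Q)^2\rangle=\frac{4\eta^3}{|\theta|}\,e^{N(\lambda^2-\eta^2)}
|\det(B-\omega)|^2\big[\langle\mu^2{\cal R}\rangle_a+o(1)\big].
\end{equation}
The same determinant inequality, with $\tr GA=O(|A|^2)$, shows that
$|\det(V-\omega)/\det(B-\omega)|$ is bounded above and below.

\subsection{The determinant at the saddle point}

At this point $K={\bf V}-\omega+2i\eta\,aa^\dagger$. Put ${\bf G}=\diag(G,G^T)$ and,
for $\mu\ne0$, $W=(U_s+\mu U_a)^{-1}$. The Woodbury identity and Eq.~(\ref{nf}) give
\begin{equation}\label{K}
K^{-1}={\bf G}-2i\eta\,{\bf G}(aa^\dagger\otimes W){\bf G},\qquad
\|K^{-1}\|\le C/|\mu|,\qquad\det K=|\det(V-\omega)|^2D(\mu^2).
\end{equation}
Taking the Schur complement,
\begin{equation}\label{schur}
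\det\hat Q=\det K\,\det\begin{pmatrix}z&-\sqrt N{\bf v}^\dagger K^{-1}{\bf O}\\
-\sqrt N{\bf O}^TK^{-1}{\bf v}&-{\bf O}^TK^{-1}{\bf O}\end{pmatrix},\qquad
z=N(v_0-{\bf v}^\dagger K^{-1}{\bf v}).
\end{equation}

We now express the $2\times2$ matrix $z$ through the $T_j$. Put $\tau=\diag(1,-1)$,
$\bm\Delta=\tau\otimes\Delta$, $\bm\psi=\diag(\bar\psi,\psi)$ and
${\bf G}'=\diag(G^T,G)$. Then
$z=N\bm\psi^\dagger(\bm\Delta-\bm\Delta K^{-1}\bm\Delta)\bm\psi$. The resolvent
identity gives
\[
{\bf G}'(\bm\Delta-\bm\Delta{\bf G}\bm\Delta){\bf G}'
={\bf G}'\bm\Delta{\bf G}={\bf G}\bm\Delta{\bf G}'=(i/\eta)\,\tau\otimes U_a .
\]
In terms of $y=\sqrt N(V-\omega)\psi$ and $\tilde y=\overline{Uy}$ it follows that
\[
-i\eta z=\diag(y^T,\tilde y^T)
\big[\tau\otimes U_a-2\,\tau aa^\dagger\tau\otimes U_aWU_a\big]\diag(\tilde y,y).
\]

This expression is unchanged if $U$ is replaced by the direct sum in
Eq.~(\ref{nf}) and $y$ by $\Omega y$. Let $y_j\in\mathbb C^2$ be the part of
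$\Omega y$ in block $j$, and put
\[
n_j=|y_j|^2,\qquad l_j=-iy_j^TJ\bar y_j\in\mathbb R,\qquad w_j=y_j^Ty_j .
\]
In one block, with the index dropped, $U_aWU_a=-T(\sqrt R-\mu\sqrt TJ)/d(\mu^2)$ and
\[
[U_a-(1+\mu)U_aWU_a]\,U=(\mu T+\sqrt{TR}\,J)/d(\mu^2).
\]
This gives the first diagonal entry of $z$. Transposition shows that the second
follows from it by $\mu\to-\mu$. Altogether
\[
-i\eta z=\sum_j\frac1{d_j(\mu^2)}\begin{pmatrix}
\mu T_jn_j+i\sqrt{T_jR_j}\,l_j&-2a_1\bar a_2T_j\sqrt{R_j}\,w_j\\
-2\bar a_1a_2T_j\sqrt{R_j}\,\bar w_j&-\mu T_jn_j+i\sqrt{T_jR_j}\,l_j\end{pmatrix}.
\]
Hence $\eta^2\det z=\Theta$, where
\begin{equation}\label{Theta}
\Theta=\Big(\sum_j\frac{\sqrt{T_jR_j}\,l_j}{d_j(\mu^2)}\Big)^2
+\mu^2\Big(\sum_j\frac{T_jn_j}{d_j(\mu^2)}\Big)^2
+(1-\mu^2)\Big|\sum_j\frac{T_j\sqrt{R_j}\,w_j}{d_j(\mu^2)}\Big|^2 .
\end{equation}
We shall need the quartic polynomial
${\cal J}(\psi)=\int_0^1\mu^2D(\mu^2)\,\Theta\,d\mu$.

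\subsection{Average over the frame}

Completing the square in Eq.~(\ref{KR}), we have
\begin{gather}
-\tfrac N2|Y|^2+\tfrac N4|O^TY|^2=-\tfrac N2q(O)+N(\eta^2-\lambda^2)+\tfrac14|\xi(O)|^2,
\label{square}\\
q(Z)=|({\cal V}-u)Z|^2+\eta^2|Z|^2,\qquad
\xi(Z)=\sqrt N\,[Z^T({\cal V}-u)Z-\lambda].\nonumber
\end{gather}
The matrix of the form $q$ satisfies $\eta^2\le q\le C$. Let
$\langle\cdot\rangle_q$ be the Gaussian average over all real $N\times2$ matrices
with weight $e^{-Nq(Z)/2}$. From $|Z|^2=2x(|\psi|^2-\sqrt\rho\,{\rm Re}\,\psi^T\psi)$
and $\psi^T\Delta\psi=0$ we get
\begin{equation}\label{gauss}
\tfrac N2q(Z)=x\big(|y|^2-\sqrt\rho\,{\rm Re}\,y^TUy\big).
\end{equation}
So the real and imaginary parts of the components of the $y_j$ are independent, with
variances $1/[2x(1\mp\sqrt{R_j\rho})]$. Since $x(1-R_j\rho)=d_j(x)$, this gives
\begin{gather}
(\det q)^{-1/2}=|\det(V-\omega)|^{-2}/D(x),\label{detq}\\
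\langle n_j\rangle_q=\frac2{d_j(x)},\qquad
\langle w_j\rangle_q=\frac{2\sqrt{R_j\rho}}{d_j(x)},\qquad
\langle l_j\rangle_q=0,\nonumber\\
{\rm Var}\,n_j=\frac{2(1+R_j\rho)}{d_j(x)^2},\qquad
{\rm Var}\,w_j=\frac4{d_j(x)^2},\qquad
{\rm Var}\,l_j=\frac2{x\,d_j(x)} .\label{mom}
\end{gather}

Let $\varpi$ be the density of $\xi_0=\sqrt N(Z^TZ-1)$ at zero. Let $\varpi_0$ be
the same density for the weight $e^{-N|Z|^2/2}$, whose conditional distribution at
$\xi_0=0$ is $dO$. Comparing the two weights, we have for continuous $\Phi$
\begin{equation}\label{cond}
\int dO\,e^{-Nq(O)/2}\Phi(O)=e^{-N}(\det q)^{-1/2}\,\frac\varpi{\varpi_0}\,
\langle\Phi\,|\,\xi_0=0\rangle_q .
\end{equation}
It remains to find the effect of the condition $\xi_0=0$.

Call an $N\times N$ matrix {\it small} if it is the sum of a matrix of bounded trace
norm and boundedly many terms $\phi_1(B)A\phi_2(B)$ with bounded $\phi_1,\phi_2$. A
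small matrix has bounded Hilbert--Schmidt norm and, by Eq.~(\ref{tr0}), bounded
trace. It stays small when multiplied by a bounded $\phi(B)$ or by another small
matrix. The resolvent expansion to second order shows that the blocks of
$q^{-1}-q_0^{-1}$ are small. So are those of $K^{-1}-K_0^{-1}$ for fixed $\mu\neq0$.

We distinguish two kinds of quadratic forms.
\begin{itemize}
\item {\it Global} forms are the entries of
$\sqrt N\,[Z^T\phi(B)Z-N^{-1}\tr\phi(B)q_0^{-1}]$ with bounded $\phi$. The entries of
$\xi_0$ are global.
\item {\it Local} forms are combinations of the entries of $NZ^T{\cal L}Z$ with
${\cal L}$ small. All their Gaussian moments are bounded. They include $Nv_0$,
$N|v|^2$, the intensities $N|\psi(r)|^2$, and the entries of $z$,
$N{\bf v}^\dagger K^{-1}{\bf O}$, $N{\bf O}^TK^{-1}{\bf v}$,
$N{\bf O}^T(K^{-1}-K_0^{-1}){\bf O}$ and $NO^T({\cal V}-B)O$, with $Z$ in place of $O$.
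\end{itemize}
We claim that, for any finite family of such forms, the condition $\xi_0=0$ leaves
the distribution of the local ones asymptotically unchanged. They are asymptotically
independent of the global ones, which have the conditioned Gaussian distribution.
Moreover $\varpi$ approaches its Gaussian value.

To prove this write $Z=(Nq)^{-1/2}\zeta$ with $\zeta$ standard Gaussian. A real
combination of the forms equals
$(\zeta^T\Gamma\zeta-\tr\Gamma)+\zeta^T\Gamma'\zeta+o(1)$, where the two terms are
its global and local parts. Here $|\Gamma|$ and $|\Gamma'|$ are bounded and
$\|\Gamma\|=O(N^{-1/2})$. Also $\tr\Gamma\Gamma'=O(N^{-1/2})$, because
$\sqrt N\tr\Gamma\Gamma'$ is the trace of a small matrix. Expanding the logarithm of
the characteristic function to second order in $\Gamma$ gives
\[
e^{-i\tr\Gamma}\det(1-2i\Gamma-2i\Gamma')^{-1/2}
=e^{-\tr\Gamma^2}\det(1-2i\Gamma')^{-1/2}+o(1).
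\]
Let $k$ be the symmetric $2\times2$ matrix conjugate to $\xi_0$. Its contribution to
$\Gamma$ has $N$ singular values of at least $c|k|/\sqrt N$. The rest of
$\Gamma+\Gamma'$ has at most $N/2$ singular values above $C/\sqrt N$. By Weyl's
inequality the modulus of the characteristic function is at most
$[1+4(c|k|-C)_+^2/N]^{-N/8}$. This bound decreases with $N$ and is integrable in $k$
for large $N$. We may therefore integrate the limit over $k$, which by Fourier
inversion proves the claim.

We first apply the claim to Eq.~(\ref{schur}). For fixed $a$ with $\mu\ne0$ the
off-diagonal blocks tend to zero in probability. By Eq.~(\ref{ids}) the block
${\bf O}^TK^{-1}{\bf O}$ approaches a matrix with eigenvalues
$\theta,\theta,\bar\theta,\bar\theta$. The event $N|v_0|+N|v|^2\le L$ has probability
close to one for large $L$. On it both ${\cal R}$ and $\mu^2\det z$ are bounded, so
we may average over $a$. Equations (\ref{lap}) and (\ref{K}) now give, in
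probability,
\begin{equation}\label{prob}
e^{N(\eta^2-\lambda^2)}|\det(V-\omega)|^{-2}\langle(\det Q)^2\rangle
=4\eta|\theta|^3{\cal J}+o(1).
\end{equation}

The claim also covers ${\cal J}$. Indeed, by Eq.~(\ref{K}) we can discard a
neighborhood of $\mu=0$ and replace the rest of the integral by a Riemann sum. For
any $\varepsilon>0$ this gives a polynomial in finitely many local forms, with an
error of at most $\varepsilon(N|v_0|+N|v|^2)^2$.

Next consider $\xi$. Each of the three orthonormal components of the pair of
symmetric matrices $(\xi_0,\xi)$ has asymptotic covariance
$2\left(\begin{smallmatrix}\beta_0&\beta_1\\ \beta_1&\beta_2\end{smallmatrix}\right)$.
Thus $\varpi/\varpi_0=\beta_0^{-3/2}+o(1)$, and the mean of $e^{|\xi|^2/4}$ in the
conditioned Gaussian distribution is $(1-\beta_2+\beta_1^2/\beta_0)^{-3/2}$. By
Eq.~(\ref{ids}) the product of these two factors is $|\theta|^{-3}$.

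Insert Eqs.~(\ref{square}), (\ref{detq}), (\ref{cond}) and (\ref{prob}) into
Eq.~(\ref{KR}). The integrand is nonnegative. We apply Fatou's lemma along
subsequences on which the parameters and the distribution of $(f,{\cal J})$ converge.
Since $\langle{\cal J}^2\rangle_q$ is bounded, we obtain
\begin{equation}\label{lower}
P_N^f(E,x)\ge P^f(E,x)-o(1),\qquad
P^f(E,x)=\frac{\nu(E)\,x}{2D(x)}\,\langle f{\cal J}\rangle_q .
\end{equation}

\subsection{The distribution function}

Let us compute $P^f$ for $f=1$. Put $m=\mu^2$, $h_j=1/[d_j(x)d_j(m)]$,
$\Sigma_1=\sum T_jh_j$ and $\Sigma_2=\sum T_jR_jh_j$. Equations (\ref{Theta}) and
(\ref{mom}) give
\begin{equation}\label{dens}
\frac{P^1}{\nu}=\int_0^1d\mu\,\frac{mD(m)}{D(x)}
\Big[2xm\Sigma_1^2+2(x-1)(1-m)\Sigma_2^2+\sum_jT_jh_j^2e_j\Big],
\end{equation}
where $e_j=R_j^2+R_jT_j(3x-m)+T_j^2xm$.

This is a total derivative. To see it, use
\[
\partial_x\ln D(x)=m\Sigma_1+(1-m)\Sigma_2,\qquad
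\partial_m\ln D(m)=x\Sigma_1-(x-1)\Sigma_2 .
\]
They imply
\begin{align*}
\partial_\mu\frac{\mu^3D(m)\Sigma_1}{D(x)}&=\frac{mD(m)}{D(x)}
\Big[3\Sigma_1+2m\Sigma_1\big(x\Sigma_1-(x-1)\Sigma_2\big)
-2m\sum_jT_j^2h_j^2d_j(x)\Big],\\
-\partial_x\frac{2(x-1)mD(m)\Sigma_2}{D(x)}&=\frac{mD(m)}{D(x)}
\Big[2(x-1)\Sigma_2\big(m\Sigma_1+(1-m)\Sigma_2\big)-2\sum_jT_jR_jh_j^2d_j(m)\Big].
\end{align*}
The two right-hand sides add up to the integrand of Eq.~(\ref{dens}), because
$e_j=3d_j(x)d_j(m)-2mT_jd_j(x)-2R_jd_j(m)$. The first left-hand side integrates to
$-\partial_x[1/D(x)]$. We finally obtain $P^1=-\nu(E)F'(x)$, with
\begin{equation}\label{main}
\boxed{\;F(x)=\frac1{D(x)}\bigg[1+2(x-1)\int_0^1d\mu\,\mu^2D(\mu^2)
\sum_j\frac{T_j(1-T_j)}{d_j(x)\,d_j(\mu^2)}\bigg]\;}
\end{equation}
and, as before, $d_j(x)=1+T_j(x-1)$, $D=\prod_jd_j$.

Clearly $F(1)=1$. From $D(\mu^2)\le d_j(\mu^2)$ and $1-1/d\le\ln d$ we have
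\begin{equation}\label{bounds}
\frac1{D(x)}\le F(x)\le\frac{1+\ln D(x)}{D(x)},\qquad D(x)\ge1+(x-1)\sum_jT_j .
\end{equation}
Hence $F(x)\to0$ as $x\to\infty$, uniformly for $\eta\ge\eta_0$. So $P^1$ has total
mass exactly one.

Its mass outside the region $\eta\ge\eta_0$, $x\le x_0$ is arbitrarily small if we
take first $\eta_0$ small and then $x_0$ large. Inside that region $P^f\le P^1\le C$,
by Eq.~(\ref{dens}) and $d_j(m)\ge m$. Equation (\ref{lower}) and dominated
convergence then give $\int(P^f-P_N^f)_+\,dE\,dx\to0$. The same holds for $1-f$. But
$\int P_N^1\le1=\int P^1$, and therefore
\begin{equation}\label{L1}
\int|P_N^f-P^f|\,dE\,dx\to0 .
\end{equation}
The sequences of matrices $V$ and of sites were arbitrary, so this convergence is
uniform in both.

Suppose finally that the sites are chosen independently and uniformly. A matrix of
bounded Hilbert--Schmidt norm has columns of mean squared length $O(1/N)$. A matrix
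of bounded operator norm has entries of mean square $O(1/N)$. Apply the first fact to
the blocks of $q^{-1}-q_0^{-1}$ and of ${\cal L}q^{-1}$, and the second to $q^{-1}$.
In the average $\langle\cdot\rangle_q$ the chosen rows of $\sqrt NZ$ are then
asymptotically independent of each other and of the local forms that make up
${\cal J}$. Each row is asymptotically isotropic, with variance $(q_0^{-1})_{rr}$.
So the normalized intensity
\begin{equation}\label{I}
I_r=N|\psi(r)|^2/(q_0^{-1})_{rr}
\end{equation}
becomes $p_+\zeta_1^2+p_-\zeta_2^2$ with standard Gaussian $\zeta_1,\zeta_2$. This
variable has the density (\ref{KK}). For $B=0$ the denominator in Eq.~(\ref{I}) is
one.

We have proved the following. Choose a level of $H$ uniformly at random and let
$N\to\infty$. Then, uniformly over all $V$ obeying Eq.~(\ref{ass}):
\begin{enumerate}
\item[(A)] The joint distribution of the energy and of $X=1/(1-\rho)$ approaches, in
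total variation, the one in which $E$ has density $\nu$ and
${\rm Prob}(X>x\,|\,E)=F(x)$.
\item[(B)] Given $E$ and $\rho$, the intensities (\ref{I}) at any fixed number of
random sites become independent, each with density (\ref{KK}). In particular the
intensity distribution at energy $E$ is
\begin{equation}\label{PI}
P(I)=-\int_1^\infty dx\,F'(x)\,\sqrt x\,e^{-xI}\,{\rm I}_0\big(I\sqrt{x(x-1)}\big).
\end{equation}
\item[(C)] At prescribed sites, including those where the field acts, the
intensities follow the Gaussian distribution (\ref{gauss}) reweighted by ${\cal J}$,
as in Eq.~(\ref{lower}).
\end{enumerate}
Statements (B) and (C) hold in the sense of Eq.~(\ref{L1}). All three apply to any
energy window that contains a nonvanishing fraction of the levels. We do not claim
convergence at a single fixed energy, or a rate of convergence.

The two pure ensembles are limiting cases of Eq.~(\ref{main}). By
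Eq.~(\ref{bounds}), $\rho\to1$ and $P\to P_O$ when $\sum T_j\to0$, while $\rho\to0$
and $P\to P_U$ when $\sum T_j\to\infty$.

\section{Crossover between distributed and localized field}

At a given total strength $\sum T_j$ the field can be spread over many weak channels
or concentrated in a few strong ones. For $B=0$, with $\pm\gamma_j$ the eigenvalues
of $iA$, Eq.~(\ref{Ua}) gives
\begin{equation}\label{T}
T_j=\frac{(4-E^2)\gamma_j^2}{(1-\gamma_j^2)^2+(4-E^2)\gamma_j^2}.
\end{equation}

Let us find all limits of Eq.~(\ref{main}) at energies with $\eta\ge\eta_0$. Order
the $T_j$ decreasingly. Along a subsequence each $T_j$ has a limit, again denoted
$T_j$, and their sum tends to $\alpha^2+\sum_jT_j$ for some $\alpha\ge0$. By
dominated convergence $F$ tends to Eq.~(\ref{main}) with
\begin{equation}\label{class}
D(x)=e^{\alpha^2(x-1)}\prod_jd_j(x)
\end{equation}
and with $\alpha^2$ added to the sum over $j$. By Eq.~(\ref{T}) every choice with
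$0\le T_j\le1$ and $0<\alpha^2+\sum T_j<\infty$ occurs.

Different choices give different intensity distributions. The $2n$th moment of
Eq.~(\ref{KK}) is a polynomial in $\rho$ of degree exactly $n$. So $P(I)$ determines
the moments of $\rho$, and hence $F$, which continues to a meromorphic function. The
parameters are read from it as follows.
\begin{itemize}
\item A value $0<T<1$ of multiplicity $n\ge1$ gives a pole of order exactly $n+1$ at
$x=1-1/T$, because the corresponding integral in Eq.~(\ref{main}) is positive.
\item Let $T=1$ have multiplicity $n$, and write $D(x)=x^nD_1(x)$. At $x=0$ the
bracket in Eq.~(\ref{main}) equals
$1-\int_0^1\mu^{2n+1}dD_1(\mu^2)=(2n+1)\int_0^1\mu^{2n}D_1(\mu^2)d\mu>0$. So the pole
at zero has order exactly $n$. There are no other poles.
\item By Eq.~(\ref{bounds}), $\alpha^2=-\lim_{x\to\infty}x^{-1}\ln F(x)$.
\end{itemize}
Since $F$ is continuous, the same argument shows that Eq.~(\ref{KK}) with fixed
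$\rho$ is never the full distribution inside the crossover. It is exact only as the
conditional distribution in (B).

Consider first a distributed field, for which all limiting $T_j$ vanish. Then
\[
F(x)=e^{-\alpha^2(x-1)}\Big[1+2\alpha^2(x-1)\int_0^1\mu^2e^{\alpha^2(\mu^2-1)}d\mu\Big],
\]
and integration by parts gives Eq.~(\ref{FE}). In the model of Ref.~\cite{LBB} we have
$B=0$ and $E=0$, and $A$ has independent Gaussian entries of variance
$\alpha^2/2N^2$. Conditioning on $A$, we find $\|A\|\to0$ and $\sum T_j\to\alpha^2$,
so the parameter agrees as well. Since $\max T_j$ is comparable to $\|A\|^2$, we
conclude that {\it a limiting distribution is that of Refs.~\cite{SI,FE,LBB} if and
only if $\|A\|\to0$.} Randomness of the perturbation plays no role.

Consider next a single channel, that is, $A$ of rank two. Here
\begin{equation}
F(x)=\frac1{1+T(x-1)}+\frac{2T(1-T)(x-1)}{3[1+T(x-1)]^2}.
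\end{equation}
Even for $T\ll1$ this differs from Eq.~(\ref{FE}) at the typical values $x\sim1/T$.

For $M$ ideal channels, $T_1=\dots=T_M=1$, we have $F=x^{-M}$, that is,
\begin{equation}\label{beta}
P(\rho)=M(1-\rho)^{M-1}.
\end{equation}
By Eq.~(\ref{T}) this holds throughout the band when $B=0$ and
$\gamma_1=\dots=\gamma_M=1$. It is the rigidity distribution of the unitary ensemble
of size $2M+1$. Adam {\it et al.} \cite{Adam} used such a correspondence with a
finite matrix late in the Pandey--Mehta crossover. For ideal channels it is exact
for every $M$. For $M=1$ the rigidity is uniform on $[0,1]$. The Laplace transform of
Eq.~(\ref{PI}) is then
$\int_0^1[1+2s+(1-\rho)s^2]^{-1/2}d\rho=4/(1+\sqrt{1+2s})^2$, so that
\begin{equation}
P(I)=2(1+I)\,{\rm erfc}\sqrt{I/2}-\sqrt{8I/\pi}\;e^{-I/2}.
\end{equation}

Finally, the number of channels can be seen in the tail of the limiting intensity
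distribution. For $M$ channels and $\alpha=0$, Eq.~(\ref{main}) gives
$F(x)\sim C_Tx^{-M}$, where
\[
C_T=\Big[1+2\int_0^1d\mu\,\mu^2D(\mu^2)\sum_j\frac{R_j}{d_j(\mu^2)}\Big]\Big/\prod_jT_j .
\]
Hence ${\rm Prob}(p_-<\varepsilon)\sim C_T(4\varepsilon)^M$ as $\varepsilon\to0$. At
given $\rho$,
\[
{\rm Prob}(I>t\,|\,\rho)=\frac2\pi\int_0^{\pi/2}
\exp\Big[-\frac t{2(p_+\cos^2\varphi+p_-\sin^2\varphi)}\Big]d\varphi .
\]
Put $p_-=s/t$ and divide by the value at $p_-=0$. As $t\to\infty$ the ratio tends to
$e^{-s/2}$. It is bounded by $Ce^{-s/4}$, as follows from $1/(1-b)\ge1+b$ with
$b=p_-+(1-2p_-)\sin^2\varphi$. Averaging over $p_-$ we get
\begin{equation}
\frac{\int_t^\infty P(I)\,dI}{\int_t^\infty P_O(I)\,dI}\sim C_T\,M!\,\Big(\frac8t\Big)^M,
\qquad t\to\infty .
\end{equation}
For $\alpha>0$ the same bound shows that this ratio decays faster than any power.
A localized field thus suppresses large intensities only by a power of $t$, whose
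exponent counts the channels. No choice of $\alpha$ in Eq.~(\ref{FE}) reproduces
this behavior.

\end{document}
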